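# The Optimal Sketching Dimension of High Frequency Moments

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the number of linear measurements needed to estimate the $p$th moment $F_p$ of an $n$-dimensional frequency vector to within $1\pm\epsilon$, with constant probability. For all $n$, all $p\ge2$ and all $\epsilon\le1/2$ it is, up to absolute constant factors,

$$D=\min\Big\{n,\ \ p^2n^{1-2/p}\epsilon^{-2}+\min\big(n^{1-2/p}\epsilon^{-4/p}\ln n,\ \ n^{2-4/p}\epsilon^{2-8/p}\big)\Big\}.$$

The upper bound is a turnstile streaming algorithm using $O(D+\log n)$ words. It improves the best previous space bounds both as $p\to2$ and as $p\to\infty$. The lower bound is new for every fixed $p>2$, where it closes a gap of $\epsilon^{-2/p}$ left by Ganguly and Woodruff, for every failure probability. The algorithm combines a symmetrized Taylor polynomial estimator with compound Poisson counters designed by Gauss quadrature.

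## 1 Introduction

A turnstile stream is a sequence of $m$ records $(i,v)$, where $i\in[n]$ and $v$ is an integer with $|v|\le M$. Each record adds $v$ to coordinate $f_i$ of a vector $f$ that is initially zero. We wish to estimate $F_p=F_p(f)=\sum_i|f_i|^p$ to within $1\pm\epsilon$ in one pass. Space is measured between updates, in words of $O(\log(nmM))$ bits. The known algorithms are *linear sketches*: they store $Af$ for a random matrix $A$. The number of rows of $A$, or counters, is the *dimension* of the sketch. We write

$$\eta=1-2/p,\qquad k=\epsilon^{-2},\qquad N=n^{\eta},\qquad W=(n/k)^{\eta},$$

so that $D=\min\{n,\ p^2Nk+kW\min(W,\ln n)\}$.

The problem is due to Alon, Matias and Szegedy [1]. For $p>2$, the exponent $1-2/p$ was shown to be necessary in [5, 6] and sufficient by Indyk and Woodruff [15]. Andoni, Krauthgamer and Onak [3] simplified the algorithm by scaling the items with power-law variables. Ganguly [9] introduced the Taylor polynomial estimator and obtained $O(p^2E(p,n)(Nk+kW\log n))$ words, where $E(p,n)=\Theta(\min(1/\eta,\log n))$. His later algorithm [11] treats $p$ as a constant, and its parameters contain factors $p^2$ and $1/\eta$ as well. It is still the best known algorithm; see [24].

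For linear sketches and fixed $p$, Andoni, Nguyen, Polyanskiy and Wu [4] proved a lower bound of $\Omega(N\log n)$, and Li and Woodruff [20] proved $\Omega(Nk)$. Ganguly [10] proved $\Omega(p^2Nk/\log n)$ bits for general algorithms. Ganguly and Woodruff [12] considered failure probability $\delta$. With $L=\ln(1/\delta)$, they gave the upper bound

$$O_p\big(N\epsilon^{-2}L+N\epsilon^{-4/p}L^{2/p}\log n\big),\tag{1}$$

and a lower bound with $\epsilon^{-2/p}$ in place of $\epsilon^{-4/p}$.

| Result | Range of $p$ | Dimension | Update time |
|---|---|---|---|
| [3] | $p>2$ | $O(p^2E(p,n)N\epsilon^{-2-4/p}\log n)$ | $O(\log n)$ |
| [9] | $2<p<\log n$ | $O(p^2E(p,n)N(\epsilon^{-2}+\epsilon^{-4/p}\log n))$ | $O(\log n)$ |
| [11] | fixed | $O(N(\epsilon^{-2}+\epsilon^{-4/p}\log n))$ | $O(\log^2n)$ |
| [4, 20, 12] | fixed | $\Omega(N(\epsilon^{-2}+\epsilon^{-2/p}\log n))$ | |
| this paper | all $p\ge2$ | $\Theta(D)$ | see Theorem 11 |

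Figure 1: Bounds for constant failure probability, when they are below $n$.

In this paper we show that the optimal dimension is $\Theta(D)$, with constants that depend on none of $n,p,\epsilon$. The upper bound (Theorem 11) improves the main theorem of [9] in three ways.

- The factor $E(p,n)$ disappears.
- The factor $p^2$ no longer multiplies the logarithmic term. For constant $\epsilon$ and $p=\sqrt{\log n}$, this saves a factor of $\log n$.
- The factor $\log n$ becomes $\min(W,\log n)$. For $p=2+\Theta(1/\log n)$, the dimension falls from $O(\epsilon^{-2}\log^2n)$ to $O(\epsilon^{-2})$.

The lower bound (Theorem 16) shows that no linear sketch does better. It also shows that (1) is optimal for every fixed $p>2$ and all $\epsilon,\delta$ for which it is below $n$.

*Remark 1.* As in [4, 12], the lower bound concerns linear sketches of real vectors. Jiang, Liu and Yu [16], using [13], turn the bounds of [12] into bit lower bounds for arbitrary turnstile algorithms. We expect their reduction to apply here, but we do not claim this. We have not optimized the constants, which are large.

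*Remark 2.* Remark 1 of [9] states, without proof, further savings for $p=2+o(1)$ by domain reduction. For constant $\epsilon$ and $N=\ln n$ it would give dimension $O(\log n\,(\log\log n)^2)$. Theorem 16 gives $\Omega(\log^2n)$ there, so that statement cannot hold for linear sketches in general.

*Overview.* As in [17], we treat heavy and light items separately. Heavy items are found and shrunk towards zero. The resulting change in $F_p$ is estimated by the Taylor estimator of [9], averaged over all subsets of rows.

Light items are never identified. They are scaled by power-law variables, as in [2, 3], and each is added to a Poisson number of counters. The counters are then independent, and their Lévy measure has a power-law tail whose coefficient is proportional to the $p$th moment. Pettie and Wang [22] have used Lévy processes for sketching in a different way. When collisions of large jumps are rare, we estimate the coefficient by counting large counters. For $p$ near 2 collisions matter. There we choose the small multipliers by Gauss quadrature, so that smooth statistics of a counter depend essentially only on the second and $p$th moments.

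The lower bound hides spikes in noise and uses the $\chi^2$ method, following [4, 12]. We compare two Poisson intensities of spikes, where those papers compare spikes with no spikes. To tell the intensities apart, a sketch must detect about $\epsilon^{-2}$ spikes. For $p$ near 2 it must do so at about $1/\eta$ scales at once.

## 2 Symmetrized Taylor polynomial estimator

A CountSketch$(C,s)$ structure [7] has $s$ independent rows of $C$ counters. Row $l$ has a pairwise independent hash function $h_l$ and 4-wise independent signs $\xi_l$. Its counter $b$ holds $\sum_{j:h_l(j)=b}\xi_l(j)f_j$. Let $X_{il}$ be $\xi_l(i)$ times counter $h_l(i)$ of row $l$. We use two standard facts.

- For a suitable $s=O(\log n)$, the medians $\hat f_i$ of the $X_{il}$ satisfy $\|\hat f-f\|_\infty=O(\sqrt{F_2/C})$ with probability $0.99$ [7].
- The sum of squares of one row has mean $F_2$ and variance at most $2F_2^2/C$ [1, 23].

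For a polynomial $P$ of degree at most $s/2$, define the U-statistic [14]

$$\bar\vartheta(P;X_1,\dots,X_s)=\sum_{d\ge0}\frac{P^{(d)}(x_0)}{d!}\binom sd^{-1}\sum_{A\subseteq[s],\,|A|=d}\ \prod_{l\in A}(X_l-x_0).$$

This is the unique symmetric multi-affine polynomial that equals $P$ on the diagonal. Hence it does not depend on $x_0$.

**Lemma 1** *Let $P_i$, $i\in H\subseteq[n]$, be fixed polynomials of degree at most $s/2$, and let $v=4F_2/(Cs)$. Then $\sum_{i\in H}\bar\vartheta(P_i;X_{i1},\dots,X_{is})$ has mean $\sum_{i\in H}P_i(f_i)$ and variance at most*
$$\sum_{i\in H}\sum_{d\ge1}P_i^{(d)}(f_i)^2\,v^d/d!\ .$$

**Proof** In one row the errors $X_{il}-f_i$ have mean zero. Their covariance matrix has entries $\Sigma_{ii}=(F_2-f_i^2)/C$ and $\Sigma_{ij}=f_if_j/C$, so $\|\Sigma\|\le2F_2/C$.

Expand the $i$th term at $x_0=f_i$, and put $a_{id}=P_i^{(d)}(f_i)/d!$. Products over nonempty sets of rows have mean zero, and products over different sets are orthogonal. So the mean is as stated, and the variance equals
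$$\sum_{d\ge1}\binom sd^{-1}\sum_{i,j}a_{id}\,a_{jd}\,(\Sigma_{ij})^d .$$
The matrix $((\Sigma_{ij})^d)$ is a principal submatrix of $\Sigma^{\otimes d}$, so its norm is at most $(2F_2/C)^d$. Finally, $\binom sd\ge(s/2)^d/d!$ for $d\le s/2$. ∎

From now on $J=\lceil p+\log_2n\rceil$. Let $Q_{x_0}$ be the Taylor polynomial of $z^p$ of degree $J$ at $x_0>0$. The next lemma is proved in Appendix A.

**Lemma 2** *Let $x>0$, $|x-x_0|\le x/50$ and $v\le x^2/(400(p^2+J))$. Then $|Q_{x_0}(x)-x^p|\le x^p/n$, and $\sum_{d\ge1}Q_{x_0}^{(d)}(x)^2v^d/d!=O(p^2vx^{2p-2})$.*

**Corollary 3** *Let $p\le\ln n$, $\epsilon\ge n^{-1/2}$ and $\beta>0$. There is a sketch of dimension $O(p^2Nk+\beta(p^2+\log n))$, with update time $O(\log n)$, that has the following property. Given $\tau\ge\sqrt{F_2/\beta}$, chosen independently of the sketch, it yields a vector $c$ and a number $\Theta_H$. With probability $0.98$, the vector $r=f-c$ satisfies*
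$$|r_i|\le\min(|f_i|,1.01\tau)\ \text{ for all } i,\qquad \Theta_H=F_p-F_p(r)+O(\epsilon F_p).$$

**Proof** If $\beta\le1$, take $c=0$ and $\Theta_H=0$. Otherwise, use a CountSketch$(O(\beta),O(\log n))$ structure to obtain $\|\hat f-f\|_\infty\le\tau/100$. Let $H=\{i:|\hat f_i|>\tau\}$ and $\varsigma_i=\operatorname{sgn}(\hat f_i)$. Put $c_i=\hat f_i-\varsigma_i\tau$ on $H$ and $c_i=0$ elsewhere. For $i\in H$ we have $\varsigma_ir_i\in[0.99\tau,1.01\tau]$ and $\varsigma_if_i>\varsigma_ir_i$. This gives the bounds on $r$.

Keep an independent CountSketch$(C,2J)$ structure with $2JC\ge p^2Nk+2000\beta(p^2+J)$. Let $\Theta_H$ be the estimator of Lemma 1 for
$$P_i(z)=Q_{|\hat f_i|}(\varsigma_iz)-Q_\tau(\varsigma_i(z-c_i)).$$
Lemma 2 applies to both terms, with $x=|f_i|$ and $x=|r_i|$. So the bias is at most $2F_p/n$, and the variance is $O(p^2vF_{2p-2})$. We have $F_{2p-2}\le F_p^{2-2/p}$, and Hölder's inequality gives $F_2\le NF_p^{2/p}$. Hence the variance is $O(F_p^2/k)$. ∎

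## 3 Algorithm

It suffices to achieve error $O(\epsilon F_p)$, since rescaling $\epsilon$ by a constant changes $D$ by a constant factor. If $p^2Nk>n$, or if $n$ is below a large absolute constant, we store $f$. So assume $p^2k\le n^{2/p}$. Then
$$p\le\ln n,\qquad \epsilon\ge n^{-1/p},\qquad W\ge n^{\eta^2}.$$
If $\eta\le\epsilon/\ln n$, then $F_p=(1+O(\epsilon))F_2^{p/2}$, and one CountSketch row with $O(k)$ counters suffices. So assume also $\eta>\epsilon/\ln n$.

Below, $K$ is a large absolute constant, and all $O(\cdot)$ and $o(\cdot)$ terms are uniform in $p$ and $\epsilon$. Put $\eta_0=1/\ln\ln n$ and $\rho=1/100$. If $\eta>\eta_0$, then $W$ and $W^\eta$ exceed every fixed power of $\ln n$. We use the first of the following cases that applies.

1. $p>\sqrt{\ln n}$.
2. $\eta>\eta_0$, and either $p>3$ or $k\le W$.
3. $W>\ln n$.
4. $W\le\ln n$.

In Cases 1 and 2 put $\omega=1/2$. In Cases 3 and 4 we have $p\le3$. There we put $\omega=\sqrt{\ln n}$ if $\eta\le\eta_0$, and $\omega=J^{-4}$ otherwise. The last choice occurs only in Case 3, with $k>W$.

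**Heavy items.** From $O(1)$ counters we obtain a number $T$ such that, with probability $0.99$,
$$F_2/2\le kWT^2\le F_2,\qquad\text{and hence}\qquad kT^p\le F_p .\tag{2}$$
The second statement follows from $F_2\le NF_p^{2/p}$. Apply Corollary 3 with $\tau=\omega T/101$ and $\beta=2\cdot101^2kW/\omega^2$. This gives $\|r\|_\infty\le\rho\,\omega T$.

The dimension used is $O(D)$. In Cases 1 and 2 this holds because $W>\ln n$ and $kW\le Nk$. For $\omega=\sqrt{\ln n}$ we have $\beta\log n=O(kW)$. For $\omega=J^{-4}$ we have $\beta\log n=O(kW\ln^9n)$, which is $O(Nk)$ because $Nk=k^\eta\cdot kW$ and $k^\eta>W^\eta$.

The remaining structures are linear and independent of those above. At query time we subtract $c$ from them, so they become sketches of $r$. They give an estimate $\Theta_L$ of $F_p(r)$, and the output is $\Theta_H+\Theta_L$.

**Poisson tables.** Let $\nu$ be a finite symmetric measure on $\mathbb R$ with total mass $\|\nu\|$ and second moment $V$. A *Poisson table* with parameters $(B,\gamma,\nu)$ has $B$ counters. Each item independently draws a Poisson number, with mean $B\gamma\|\nu\|$, of pairs $(b,y)$. Here $b$ is uniform in $[B]$ and $y\sim\nu/\|\nu\|$. A record $(i,v)$ adds $vy$ to counter $b$ for each pair of item $i$.

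Let $\Pi$ be the symmetric measure with $\Pi(|y|>u)=u^{-p}$ for all $u>0$. Let $\nu_0$ be its restriction to $|y|>1$, which has $V=1/\eta$. The measure $\Pi$ itself has infinite second moment. The next lemma, proved in Appendix A, replaces its part near zero by finitely many atoms.

**Lemma 4** *For $2<p\le3$ there is a symmetric measure $\nu_J$ that equals $\Pi$ on $|y|>1$ and consists of $2J$ atoms in $[-1,1]$, such that*
$$\int_{|y|\le1}y^{2j}\,d\nu_J=\int_{|y|\le1}y^{2j}\,d\Pi\qquad(2\le j\le2J+1).$$
*Moreover $\|\nu_J\|=O(J^8)$ and $1/\eta\le V\le(1+(32J^4)^{p-2})/\eta$.*

With either choice of $\omega$ in Cases 3 and 4, it follows that
$$\omega^{p-2}V=O(1/\eta).\tag{3}$$

Given a scale $R\ge\omega T$, let $S$ denote a counter of the table for $r$, divided by $R$. We write $\langle G(S)\rangle$ for the average of $G(S)$ over the $B$ counters. Put
$$\lambda=\gamma F_p(r)/R^p,\qquad \sigma^2=\gamma VF_2(r)/R^2 .$$
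In Cases 2–4 we compute an estimate $\hat\lambda$ and set $\Theta_L=\hat\lambda R^p/\gamma$. In Cases 3 and 4, an independent CountSketch row with $B$ counters also gives $\hat\sigma^2=\sigma^2(1+O(B^{-1/2}))$ with probability $0.99$.

**Case 1.** Choose a prime $P\in[n,2n]$ and a random affine permutation $g$ of $\mathbb Z_P$. Store coordinate $i$ in position $g(i)$ whenever $g(i)<\lceil N\rceil$. Let $\Theta_L$ be $P/\lceil N\rceil$ times the sum of $|r_i|^p$ over the stored coordinates.

**Case 2.** Keep two independent tables with $B=\lceil K(Nk+kW\ln n)\rceil$, $\gamma=1/B$ and $\nu=\nu_0$. Let $R_1$ be the largest absolute value of a counter in the first table, and let $R=\max(T/2,\ R_1/(4k^{1/p}))$. From the second table compute
$$\hat\lambda=\frac{\langle\mathbf 1_{|S|>1}\rangle}{\langle\psi(S)\rangle},\qquad \psi(z)=\frac{(1-\bar z)^{-p}+(1+\bar z)^{-p}}2,\qquad \bar z=\min(|z|,1/2).$$

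**Case 3.** Take $B=\lceil KkW\ln n\rceil$, $\gamma=\omega^p/B$, $\nu=\nu_J$ and $R=\omega T$. Let $j=4J+3$. Convolve $\mathbf 1_{[2,5]}$ with four centred uniform densities of width $1/4$ and with $j$ centred uniform densities of width $1/j$. The result is supported in $[1,6]$ and equals 1 on $[3,4]$. Let $\varphi$ be its odd extension. The first four derivatives of $\varphi$ are $O(1)$, and $|\varphi^{(j)}|\le(2j)^j\le6^jj!$. Define
$$g_z(y)=\tfrac y2\big(\varphi(z+y)-\varphi(z-y)\big)-y^2\varphi'(z),\qquad \Phi(z)=\int g_z\,d\Pi,$$
$$\hat\lambda=\frac{\langle S\varphi(S)\rangle-\hat\sigma^2\langle\varphi'(S)\rangle}{\langle\Phi(S)\rangle}.$$

**Case 4.** Take $B=\lceil KkW^2\rceil$, $\gamma=\omega^2/(2VkW)$, $\nu=\nu_J$ and $R=\omega T$. Following the log-cosine estimator of [18], let
$$\hat\lambda=\frac{\ln\langle\cos S\rangle+\hat\sigma^2/2}{\kappa},\qquad \kappa=\int(\cos y-1+y^2/2)\,d\Pi .$$

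In each case the dimension is $O(D)$.

### Analysis

Condition on (2) and on the event of Corollary 3, so that $r$ is fixed. For a fixed $R\ge\omega T$, the normalized counters of a Poisson table are independent compound Poisson variables. They have variance $\sigma^2$ and Lévy measure
$$\mu(E)=\gamma\sum_{i:\,r_i\neq0}\nu(\{y:\ r_iy/R\in E\}).$$
Since $|r_i|\le\rho R$, we have $\mu=\lambda\Pi$ outside $[-\rho,\rho]$. Each use of Chebyshev's inequality below is at confidence $0.99$.

**Lemma 5** *Let $\nu=\nu_J$, and let $g(y)=O(y^2)$ be even. Suppose that on $[-1,1]$ it differs by at most $(6y)^{4J+4}$ from a linear combination of $y^4,y^6,\dots,y^{4J+2}$. Then $\int g\,d\mu=\lambda\int g\,d\Pi+O(\lambda/n)$.*

**Proof** Let $x=|r_i|/R\le\rho$. By scaling, $\int g(xy)\,d\Pi=x^p\int g\,d\Pi$. Both $\nu_J$ and $\Pi$ give $y^4\mathbf 1_{|y|\le1}$ the integral $p/(4-p)\le3$. So Lemma 4 gives
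$$\Big|\int g(xy)\,d\nu_J-\int g(xy)\,d\Pi\Big|\le6(6x)^{4J+4}=O(x^p16^{-J}).$$
Multiply by $\gamma$ and sum over $i$. ∎

**Lemma 6** *Let $S_0$ be the sum of the jumps of $S$ of size at most $\rho$. For $t>0$,*
$$\Pr[|S_0|>1/2]\le2\exp\big(-t/2+t^2\sigma^2+e^{\rho t}\mu(1/t<|y|\le\rho)\big).$$

**Proof** We have $\ln\mathbb Ee^{tS_0}=\int_{|y|\le\rho}(\cosh ty-1)\,d\mu$. The integrand is at most $t^2y^2$ for $|y|\le1/t$, and at most $e^{\rho t}$ otherwise. Apply Markov's inequality and symmetry. ∎

The next four lemmas each assert the same conclusion:
$$\Theta_L=F_p(r)+O(\epsilon F_p)\quad\text{with probability at least }0.9.\tag{4}$$

**Lemma 7** *Statement (4) holds in Case 1.*

**Proof** The estimator is unbiased, and the sampling indicators are pairwise negatively correlated. Its variance is therefore at most $2n^{2/p}\|r\|_\infty^pF_p$. Here $n^{2/p}\le e^{2p}$ and $\|r\|_\infty^p\le200^{-p}F_p/k$, so the variance is at most $2F_p^2/k$. ∎

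**Lemma 8** *Statement (4) holds in Case 2.*

**Proof** We first check that
$$10^{6p}k/B\le\epsilon,\qquad \ln B\le6\eta\ln n,\qquad(\ln n)^p=B^{o(1)}.\tag{5}$$
If $p\le3$, then $k\le W$. So $k/B\le1/(KW)\le\epsilon/K$ and $B\le W^4$. If $p>3$, then $k/B\le1/(KN)\le\epsilon n^{-(1-3/p)}/K$, while $10^{6p}\le Kn^{1-3/p}$. In this range also $B\le n^2$ and $\eta>1/3$. The last claim of (5) follows from $p\le\sqrt{\ln n}$ and $\ln B\ge\eta_0^2\ln n$. Note that (5) implies $k\le B^{2/3}$.

*A fixed scale.* Let $R\ge T/2$ satisfy $F_p(r)/R^p\le60^pk$. By (2), $\sigma^2\le8/(K\eta\ln n)$. Also $\mu(|y|>u)\le\lambda u^{-p}$ for all $u>0$. Apply Lemma 6 with $t=8\ln B$. By (5), $t^2\sigma^2\le t/4$ and $e^{\rho t}\lambda t^p\le B^{0.08-1/3+o(1)}\le1$. Hence $\Pr[|S_0|>1/2]=O(B^{-2})$.

The number of jumps larger than $\rho$ is Poisson with mean $\theta=\lambda\rho^{-p}\le1$. If $Y$ is one such jump and $|z|\le1/2$, then $\theta\Pr[|z+Y|>1]=\lambda\psi(z)$. Moreover $1\le\psi\le2^p$, $\ 2^p\lambda\le\theta$ and $\Pr[S\ne S_0]\le\theta$. Splitting according to whether there are zero, one or more large jumps gives
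$$\Pr[|S|>1]=\lambda\,\mathbb E\psi(S)+O(\theta^2+B^{-2}).\tag{6}$$

*The chosen scale.* If $F_p(r)/R^p\le200$, the error term in (6) is $o(1/B)$. Apply (6) at the scale $u$ with $u^p=200\cdot2^pF_p$. A union bound gives $R_1\le u$ with probability $0.99$.

Next let $u^p=F_p(r)/200$. If $u\ge T/2$, then by (6) at least 199 counters exceed $u$ in absolute value, in expectation. So $R_1\ge u$ with probability $0.99$, by Chebyshev's inequality. If $u<T/2$, then $R>u$ by definition. In either case the chosen $R$ satisfies
$$F_p(r)/R^p\le200\cdot4^pk\le60^pk,\qquad 2^pkR^p\le200F_p .$$

*The estimate.* Fix such an $R$, and put $\lambda'=\max(\lambda,2^pk/B)\le60^pk/B$. By (5), the error term in (6) is $O(\epsilon\lambda')$. The numerator of $\hat\lambda$ has standard deviation $O(\sqrt{2^p\lambda'/B})=O(\epsilon\lambda')$. The denominator is at least 1 and has standard deviation at most $2^p/\sqrt B\le\epsilon$. So $\hat\lambda=\lambda+O(\epsilon\lambda')$. Finally, $\lambda'R^p/\gamma\le200F_p$. ∎

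**Lemma 9** *Statement (4) holds in Case 3.*

**Proof** By (2) and (3), $\sigma^2=O(1/(K\eta\ln n))$. Also $\ln(B/k)\le3\ln W\le3\eta\ln n$. So for large $K$,
$$\sigma^2\le1/(16\ln(B/k))=o(1).$$
Put $\lambda'=\max(\lambda,k/B)$. We have $\lambda\le\sigma^2/V\le\eta\sigma^2$, and $k/B\le\eta/W$ because $\eta\ln n\ge\ln W\ge1$. Hence $\lambda'=o(\eta)$.

Since the fourth moments match in Lemma 4, $\int_{|y|\le\rho}y^4\,d\mu\le3\lambda$. Apply Lemma 6 with $t=4\ln(1/\lambda')$. Then $t^2\sigma^2\le t/4$, and the last term of the exponent is at most $3\lambda t^4e^{\rho t}=O(1)$. Adding the probability of a jump larger than $\rho$, we get
$$\Pr[|S|>1]=O(\lambda').\tag{7}$$

For $|z|\le1$ and $y\ge0$, we have $g_z(y)=\frac y2(\varphi(y+z)+\varphi(y-z))$. This is nonnegative, and it is at least 1 when $y+z\in[3,4]$. It is also $O(\min(y^4,y))$. So $\Phi(z)=\Theta(1)$ for $|z|\le1$. For all $z$ we have $g_z(y)=O(\min(y^4,y^2))$, so $\Phi(z)=O(1/\eta)$. By (7) and $\lambda'=o(\eta)$,
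$$\mathbb E\Phi(S)=\Theta(1),\qquad\operatorname{Var}\Phi(S)=O(1/\eta).$$
Since $\eta B\ge kW$, Chebyshev's inequality gives $\langle\Phi(S)\rangle=\mathbb E\Phi(S)+o(\epsilon)$.

The Mecke formula for Poisson processes [19] states that $\mathbb E[S\varphi(S)]=\int y\,\mathbb E\varphi(S+y)\,d\mu(y)$. By the symmetry of $\mu$, the right side equals $\sigma^2\mathbb E\varphi'(S)+\mathbb E\int g_S\,d\mu$. By Taylor's theorem and the bound on $\varphi^{(4J+3)}$, Lemma 5 applies to every $g_z$. Therefore
$$\mathbb E[S\varphi(S)]-\sigma^2\,\mathbb E\varphi'(S)=\lambda\,\mathbb E\Phi(S)+O(\lambda/n).$$

The functions $z\varphi(z)$ and $\varphi'(z)$ are bounded and vanish on $[-1,1]$. By (7), their averages have mean $O(\lambda')$ and standard deviation $O(\sqrt{\lambda'/B})=O(\epsilon\lambda')$. Also $\hat\sigma^2=\sigma^2+O(\epsilon)$. Hence $\hat\lambda=\lambda+O(\epsilon\lambda')$. Finally, $\lambda'R^p/\gamma=\max(F_p(r),kT^p)\le F_p$. ∎

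**Lemma 10** *Statement (4) holds in Case 4.*

**Proof** By (2), $\sigma^2\le1$. The Lévy–Khintchine formula and Lemma 5 give
$$\ln\mathbb E\cos S=\int(\cos y-1)\,d\mu=-\sigma^2/2+\lambda\kappa+O(\lambda/n).$$
The first equality also shows that $\mathbb E\cos S\ge e^{-1/2}$. So $\ln\langle\cos S\rangle$ and $\hat\sigma^2$ both have error $O(B^{-1/2})$.

The integrand of $\kappa$ is nonnegative, and it is at least $y^2/4$ for $|y|\ge3$. Hence $\kappa\ge1/(12\eta)$, and $\hat\lambda=\lambda+O(\eta B^{-1/2}+\lambda/n)$. By (2) and (3),
$$R^p/\gamma=2\omega^{p-2}VkWT^p=O(WF_p/\eta).$$
The error of $\Theta_L$ is therefore $O(WF_pB^{-1/2}+F_p/n)=O(\epsilon F_p)$. ∎

**Theorem 11** *For all $n\ge2$, $p\ge2$ and $0<\epsilon\le1/2$, there is a linear sketch of dimension $O(D)$ that estimates $F_p$ to within $1\pm\epsilon$ with probability $0.8$. Over a turnstile stream it can be maintained in*
$$O\big((D+\log n)\log(nmM)\big)$$
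*bits, including all random bits. The expected update time is $O(\log n)$ if $1-2/p>1/\ln\ln n$, and $\log^{O(1)}n$ otherwise. All constants are absolute.*

**Proof** The dimension was bounded above. Correctness follows from Corollary 3 and Lemmas 7–10.

An item has $B\gamma\|\nu\|$ pairs in expectation. This is 1 in Case 2. It is $\omega^p\|\nu_J\|=O(1)$ when $\omega=J^{-4}$, and it is $\log^{O(1)}n$ in the remaining cases. Appendix A shows that the pairs can be generated from $O(\log n)$ stored words, in time $O(\log n)$ per pair. The CountSketch hash functions take another $O(\log n)$ words. ∎

## 4 Lower bound

Consider a random matrix $A\in\mathbb R^{d\times n}$ together with a decoder. Suppose that for each $f\in\mathbb R^n$ the decoder *errs*, that is, misses $(1\pm\epsilon)F_p$, with probability at most $\delta$. Put $L=\ln(1/\delta)$. **In this section $k=L\epsilon^{-2}$**, and $W=(n/k)^\eta$ as before.

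By taking the median of $O(1)$ copies, we may assume $L\ge L_0=10^4$. We treat two settings.

- **(i)** $L=L_0$, and $p\ge2$ is arbitrary. All constants are absolute.
- **(ii)** $p>2$ is fixed, and $L$ is arbitrary. Constants may depend on $p$.

For a fixed matrix $A$, let $P$ be the orthogonal projection onto its row space. Put $a_i=P_{ii}=\sum_jP_{ij}^2$, so that $\sum_ia_i\le d$.

The noise vector is $X=U+Z$, with all coordinates of $U$ and $Z$ independent. Each $U_j$ has density $\cos^2(\pi u/2)$ on $[-1,1]$, and each $Z_j$ is $N(0,1/p)$. Then $\mathbb E|X_j|^q\le3^q$ for $q\le2p$. The Fisher information of $U_j$ is $\pi^2$. Using $U$ for the first bound and $Z$ for the second, we have
$$\mathrm{TV}(X+v,X)\le\tfrac\pi2\|v\|_2,\qquad1+\chi^2(X+v\,\|\,X)\le e^{p\|v\|_2^2}.\tag{8}$$
We also use the Cauchy–Schwarz inequality in the form
$$\mathcal P(E)^2\le\big(1+\chi^2(\mathcal P\|\mathcal Q)\big)\,\mathcal Q(E).\tag{9}$$

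**Lemma 12** *$d=\Omega(\min(n,p^2N\epsilon^{-2}))$ and $d=\Omega(\min(n,pNk))$.*

**Proof** Assume $d\le n/20000$. Let $h=24n^{1/p}$ and $\Delta=20\epsilon/p\le5$. For uniform $i$, consider the inputs $z=X+he_i$ and $y=z+h\Delta e_i$. By averaging and Markov's inequality, we can fix the sketch and an index $i$ with $a_i\le2d/n$ for which both error probabilities are at most $4\delta$.

Let $v=h\Delta Pe_i$ and $y'=z+v$. Then $Ay=Ay'$ and $\|v\|_p\le\|v\|_2=h\Delta\sqrt{a_i}\le h\Delta/100$.

With probability at least $15/16$ we have $\|X\|_p\le h/2$. In that event $\|z\|_p\le3h/2$ and $\|z\|_p^p\le2z_i^p$, so the $i$th partial derivative of $\|\cdot\|_p$ at $z$ is at least $1/2$. By convexity, $\|y\|_p\ge\|z\|_p+h\Delta/2$. Thus $\|y\|_p\ge(1+0.3\Delta)\|y'\|_p$, and $F_p(y)\ge(1+6\epsilon)F_p(y')$. The decoder must then err on $y$ or on $y'$.

So it errs on $z+v$ with probability at least $0.9$, but on $z$ with probability at most $4\delta$. By (8) and (9), $\|v\|_2^2=\Omega(1)$ and $p\|v\|_2^2=\Omega(L)$. The lemma follows since $\|v\|_2^2=O(\epsilon^2d/(p^2N))$. ∎

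It remains to prove $d=\Omega(kW\min(W,\ln n))$ when this term dominates. Recall that $Nk=k^\eta\cdot kW$. For a large constant $K$, we may therefore assume $\min(W,\ln n)\ge Kp^2k^\eta$ in setting (i), and $\ln n\ge Kk^\eta$ in setting (ii). In both settings it follows that
$$n\text{ and }W\text{ are large},\qquad p\le\sqrt{\ln n},\qquad k\le\sqrt n,\qquad k^\eta\le\ln n .$$
In setting (ii) we also have $k\ln n=W^{o(1)}$. Suppose, for a contradiction, that
$$d\le c\,kW\min(W,\ln n)\tag{10}$$
for a small constant $c>0$.

For $k\le s\le n^{0.6}$, put $h=3(n/s)^{1/p}$. A *spike* at $i$ is $\pm he_i$, with a random sign. Let $\mathcal H_0(s)$ be the law of $X$ plus an independent Poisson number of spikes at each coordinate, with mean $s/n$. Define $\mathcal H_1(s)$ in the same way, with the same $h$ and mean $(1+100\epsilon)s/n$.

For a fixed $A$ and a set $I\subseteq[n]$, let $\operatorname{tv}(I)$ be the total variation distance between $AX$ and $A(X\pm he_i)$, where $i$ is uniform in $I$. Call $I$ *hidden* at $s$ if
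$$s\,(n-|I|)/n\le k/20000\qquad\text{and}\qquad\epsilon s\cdot\operatorname{tv}(I)\le10^{-3}.$$

**Lemma 13** *If a fixed sketch has a hidden set at $s$, then it errs with probability more than $4\delta$ on $\mathcal H_0(s)$ or on $\mathcal H_1(s)$.*

**Proof** Suppose not. Let $\mathcal H'$ use the larger mean on $I$ and the smaller mean elsewhere. It is obtained from $\mathcal H_0$ by adding independent spikes, uniform in $I$, whose expected number lies between $50\epsilon s$ and $100\epsilon s$. Each added spike changes the law of $Af$ by at most $\operatorname{tv}(I)$. So the laws of $Af$ under $\mathcal H_0$ and $\mathcal H'$ are within $0.1$ in total variation.

Put $\theta=s/n$, so that $3=h\theta^{1/p}$. Note that $\theta^{1/p}=o(1/p)$ and $4^p\theta=o(1)$. For a coordinate with spike mean $\theta'\le51\theta$, and $q\in\{p,2p\}$, the bound $j^q\le4^{p(j-1)}$ gives
$$\mathbb E|f_i|^q\le3^q+\sum_{j\ge1}\frac{\theta'^j}{j!}(3+jh)^q\le(\theta+1.2\theta')h^q .$$
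Under $\mathcal H_0$, therefore, $F_p$ has mean $E_0\le3sh^p$. Under both laws its variance is at most $63sh^{2p}$. Since $\epsilon^2s\ge L_0$, it lies within $\epsilon sh^p$ of its mean with probability $0.99$.

For $p\ge2$ we have $\frac12(|x+h|^p+|x-h|^p)\ge|x|^p+h^p$. So the mean of $F_p$ under $\mathcal H'$ is at least $E_0+50\epsilon sh^p$. Outside the events of probability $0.01$ above, a correct output is at most $E_0+5\epsilon sh^p$ under $\mathcal H_0$, and at least $E_0+21\epsilon sh^p$ under $\mathcal H'$. Hence the sketch errs on $\mathcal H'$ with probability at least $0.8$.

The laws $\mathcal H'$ and $\mathcal H_1$ differ only in the spike process outside $I$. Its total mean is $a\le k/20000$ for $\mathcal H'$, and $a'=(1+100\epsilon)a$ for $\mathcal H_1$. Thus
$$1+\chi^2(\mathcal H'\|\mathcal H_1)\le e^{(a'-a)^2/a'}\le e^{L/2}.$$
Now (9) gives $0.64\le4\delta e^{L/2}=4\sqrt\delta$, which is false. ∎

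Let $\ell=\lceil\min(1/\eta,(\ln n)/10)\rceil$, and let $s_l=2^lk\le n^{0.6}$ for $0\le l<\ell$.

**Lemma 14** *Assume (10), and either setting (ii) or setting (i) with $p\le4$. Then every $A$ has a hidden set at $s_l$ for at least $3/5$ of the indices $l$.*

**Proof** Let $h_l$ be the spike height at $s_l$, and put $w_l=ph_l^2$. The $w_l$ decrease geometrically with ratio $2^{-2/p}$. Since $l\eta\le1$,
$$s_lw_l/n=9p\,2^{l\eta}/W=O(1/W).$$
Let $\Lambda=\frac14\ln W\ge1$. Since $k\le\sqrt n$, we have $\ell\Lambda\ge(\ln n)/10$. Put $I_l=\{i:w_la_i\le\Lambda\}$.

For each $i$, the sum of $\Lambda/w_l$ over those $l$ with $i\notin I_l$ is a geometric sum, and is $O(a_i)$. Also, only $O(\Lambda)$ indices $l$ satisfy $1<w_la_i\le\Lambda$. Sum these two bounds over $i$ and apply Markov's inequality. For at least $3/5$ of the indices $l$,
$$n-|I_l|=O\Big(\frac{dw_l}{\ell\Lambda}\Big),\qquad\sum_{i:\ 1<w_la_i\le\Lambda}a_i=O\Big(\frac{d\Lambda}\ell\Big).$$

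Fix such an $l$ and drop the subscript. By (10), $s(n-|I|)/n=O(d/(W\ln n))=O(ck)$. This is the first requirement, and it implies $|I|\ge n/2$.

Removing $U$ from the noise can only increase $\operatorname{tv}(I)$. For Gaussian noise, the $\chi^2$ divergence of the mixture equals $|I|^{-2}\sum_{i,j\in I}(\cosh(wP_{ij})-1)$, as in [4]. Use $\cosh x-1\le x^2e^{|x|}$ and $|P_{ij}|\le\max(a_i,a_j)$ to get
$$\operatorname{tv}(I)^2\le\frac{8w^2}{n^2}\sum_{i\in I}a_ie^{wa_i}=O\Big(\frac{w^2}{n^2}\Big(d+\frac{e^\Lambda d\Lambda}\ell\Big)\Big).$$
Here $e^\Lambda\Lambda/\ell=O(W^{1/2}/\ln n)$. Since $\epsilon^2=L/k$, assumption (10) gives
$$\big(\epsilon s\cdot\operatorname{tv}(I)\big)^2=O\Big(cL\Big(\frac{\min(W,\ln n)}W+W^{-1/2}\Big)\Big).$$
This is $O(c)$ in setting (i) and $o(1)$ in setting (ii). ∎

For growing $p$, the Gaussian part of the noise alone would lose a factor of $p$. The next lemma uses $U$ as well. It is proved in Appendix A.

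**Lemma 15** *Assume (10) and setting (i) with $p>4$. Then every $A$ has a hidden set at $s=k$.*

**Theorem 16** *Let $n\ge2$ and $0<\epsilon\le1/2$.*

*(a) For every $p\ge2$, a linear sketch that estimates $F_p$ to within $1\pm\epsilon$ with probability $2/3$ has dimension $\Omega(D)$, with an absolute constant.*

*(b) For fixed $p>2$ and every $\delta\le1/3$, a linear sketch with failure probability $\delta$ has dimension*
$$\Omega_p\Big(\min\big\{n,\ \ n^{1-2/p}\epsilon^{-2}\ln(1/\delta)+n^{1-2/p}\epsilon^{-4/p}\ln^{2/p}(1/\delta)\ln n\big\}\Big).$$

**Proof** Part (a) is setting (i), since multiplying $k$ by $L_0$ changes $D$ by a constant factor. Part (b) is setting (ii). By Lemma 12, it suffices to refute (10).

In the situation of Lemma 14, fix a sketch for which the sum of the errors on $\mathcal H_0(s_l)$ and $\mathcal H_1(s_l)$, averaged over $l$, is at most $2\delta$. At least half of the indices $l$ have sum at most $4\delta$. One of them has a hidden set, which contradicts Lemma 13. In the situation of Lemma 15, argue in the same way with the single value $s=k$. ∎

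## References

[1] N. Alon, Y. Matias, M. Szegedy. The space complexity of approximating the frequency moments. JCSS, 1999.

[2] A. Andoni. High frequency moments via max-stability. ICASSP 2017.

[3] A. Andoni, R. Krauthgamer, K. Onak. Streaming algorithms via precision sampling. FOCS 2011.

[4] A. Andoni, H. L. Nguyen, Y. Polyanskiy, Y. Wu. Tight lower bound for linear sketches of moments. ICALP 2013.

[5] Z. Bar-Yossef, T. S. Jayram, R. Kumar, D. Sivakumar. An information statistics approach to data stream and communication complexity. JCSS, 2004.

[6] A. Chakrabarti, S. Khot, X. Sun. Near-optimal lower bounds on the multi-party communication complexity of set disjointness. CCC 2003.

[7] M. Charikar, K. Chen, M. Farach-Colton. Finding frequent items in data streams. ICALP 2002.

[8] M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng, A. Sidford. Uniform sampling for matrix approximation. arXiv:1408.5099.

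[9] S. Ganguly. Polynomial estimators for high frequency moments. arXiv:1104.4552.

[10] S. Ganguly. A lower bound for estimating high moments of a data stream. arXiv:1201.0253.

[11] S. Ganguly. Taylor polynomial estimator for estimating frequency moments. arXiv:1506.01442.

[12] S. Ganguly, D. P. Woodruff. High probability frequency moment sketches. arXiv:1805.10885.

[13] E. Gribelyuk, H. Lin, D. P. Woodruff, H. Yu, S. Zhou. Lifting linear sketches: optimal lower bounds and adversarial robustness. STOC 2025.

[14] W. Hoeffding. A class of statistics with asymptotically normal distribution. Ann. Math. Statist., 1948.

[15] P. Indyk, D. P. Woodruff. Optimal approximations of the frequency moments of data streams. STOC 2005.

[16] C. Jiang, Y. Liu, H. Yu. Turnstile streaming algorithms might (still) as well be linear sketches, for polynomial-length streams. arXiv:2604.22052.

[17] D. M. Kane, J. Nelson, E. Porat, D. P. Woodruff. Fast moment estimation in data streams in optimal space. STOC 2011.

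[18] D. M. Kane, J. Nelson, D. P. Woodruff. On the exact space complexity of sketching and streaming small norms. SODA 2010.

[19] G. Last, M. Penrose. *Lectures on the Poisson Process*. Cambridge University Press, 2017.

[20] Y. Li, D. P. Woodruff. A tight lower bound for high frequency moment estimation with small error. RANDOM 2013.

[21] N. Nisan. Pseudorandom generators for space-bounded computation. Combinatorica, 1992.

[22] S. Pettie, D. Wang. A unified construction of streaming sketches via the Lévy–Khintchine representation theorem. arXiv:2410.17426.

[23] M. Thorup, Y. Zhang. Tabulation based 4-universal hashing with applications to second moment estimation. SODA 2004.

[24] D. P. Woodruff, S. Xie, S. Zhou. Tight bounds for distributed norm estimation. arXiv:2612.02270.

## A Proofs and Notes

**Proof of Lemma 2.** Write $Q=Q_{x_0}$. On the circle $|z-x_0|=x_0/2$ we have $|z^p|\le(2x)^p$. By Cauchy's estimates, for $|z-x_0|\le x_0/4$,
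$$|Q(z)-z^p|\le2^{p-J}x^p\le x^p/n .$$
This disc contains the disc $|z-x|\le x/5$, which gives the first claim.

For $1\le d\le J$, use the circle of radius $\varrho=x\min(d/p,1/5)$ about $x$. On it $|Q(z)|\le2e^dx^p$, so $|Q^{(d)}(x)|\le2\,d!\,(e/\varrho)^dx^p$. Since $d!\le d^d$ and $d/\varrho^2\le25(p^2+d)/x^2$,
$$\frac{Q^{(d)}(x)^2v^d}{d!}\le4x^{2p}\Big(\frac{200(p^2+d)v}{x^2}\Big)^d\le800(p^2+d)\,v\,x^{2p-2}\,2^{1-d}.$$
Sum over $d$. ∎

**Proof of Lemma 4.** Let $a=p/2-1\in(0,1/2]$. Under $u=y^2$, the measure $y^4\,d\Pi$ on $[-1,1]$ becomes $d\tilde\Pi=\frac p2u^{-a}\,du$ on $[0,1]$. Let $0<u_1<\dots<u_J<1$ and $w_j>0$ be the nodes and weights of its Gauss rule, which is exact up to degree $2J-1$. Give each of $\pm\sqrt{u_j}$ the mass $w_j/(2u_j^2)$. The moments then match as claimed.

We bound $u_1$ from below. Let $Q$ be a polynomial of degree $J-1$ vanishing at $u_2,\dots,u_J$. By exactness, $u_1=\int uQ^2\,d\tilde\Pi\big/\int Q^2\,d\tilde\Pi$. Expanding in Legendre polynomials gives
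$$\max_{[0,1]}Q^2\le J^2\int_0^1Q^2\,du\le J^2\int_0^1Q^2u^{-a}\,du .$$
Also $\int_0^zu^{-a}\,du\le2\sqrt z$. So the interval $[0,1/(16J^4)]$ carries at most half of the measure $Q^2\,d\tilde\Pi$. Hence $u_1\ge1/(32J^4)$, and the atoms have total mass at most $3u_1^{-2}=O(J^8)$.

The function $u^{2a-1}$ has nonnegative even derivatives on $(0,1]$. It therefore lies above its Hermite interpolant at the nodes, and the Gauss rule underestimates its integral. So the second moment of the atoms is
$$\sum_j\frac{w_j}{u_j}\le u_1^{-2a}\sum_jw_ju_j^{2a-1}\le u_1^{-2a}\int u^{2a-1}\,d\tilde\Pi=\frac{u_1^{-(p-2)}}\eta .$$
The part with $|y|>1$ contributes $1/\eta$. ∎

**Storing the Poisson tables.** Put $\Gamma=nmM$, and let $c$ be a large constant. Take $\tau$ to be a dyadic rational with $O(\log\Gamma)$ bits. Fix $r$ and $R$. Our analysis of a table used only the means and variances of averages $\langle G(S)\rangle$ with $|G|\le n^{O(1)}$. It therefore suffices to preserve $\mathbb EG(S_b)$ and $\mathbb E[G(S_b)G(S_{b'})]$, for all counters $b,b'$, to within $\Gamma^{-\Omega(c)}$.

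First, allow at most $n$ pairs per item, and generate each random choice from $O(c\log\Gamma)$ bits. Round the multipliers to multiples of $\Gamma^{-c}$, and cap them at $\Gamma^c$. Under the natural coupling, except with probability $\Gamma^{-\Omega(c)}$, every counter moves by at most $\Gamma^{-\Omega(c)}$.

All the functions $G$ are $n^{O(1)}$-Lipschitz, apart from the indicators in Case 2. In that case the multipliers have density at most $p/2$, and each nonzero $|r_i|$ is at least $n^{-O(1)}$. So a counter has density $\Gamma^{O(1)}$, apart from an atom at zero. It lies near a given threshold only with probability $\Gamma^{-\Omega(c)}$. The required expectations are thus preserved, and each counter fits in $O(\log\Gamma)$ bits.

Next, give each item $n+1$ blocks of $O(\log\Gamma)$ random bits, one for its number of pairs and one for each pair. For fixed $b,b'$, the pair $(S_b,S_{b'})$ is computed by a read-once branching program of width $\Gamma^{O(1)}$ that reads these blocks in order. Nisan's generator [21] preserves the law of its final state to within $\Gamma^{-c}$, using a seed of $O(\log\Gamma\cdot\log n)$ bits. Any block can be computed with $O(\log n)$ hash evaluations. The atoms of $\nu_J$ take $O(\log n)$ further words. In the time bounds, evaluating $u^{-1/p}$ to word precision counts as one operation.

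**Proof of Lemma 15.** Here $\eta>1/2$, so $k\le\ln^2n$ and $W\ge n^{1/4}$. Also $h\ge n^{1/(2p)}\ge e^{\sqrt{\ln n}/2}$ and $h^2/n=9/(kW)$.

We use the reweighting lemma of Cohen et al. [8, Lemma 1]. It states that for every $\alpha>0$ there is a diagonal matrix $G$ with entries in $[0,1]$, at most $d/\alpha$ of them different from 1, such that the projection $Q$ onto the row space of $AG$ has all diagonal entries at most $\alpha$.

Take $\alpha=20000d/n$ and $I=\{i:G_{ii}=1\}$. The first requirement for a hidden set then holds. By (10), $h^2\alpha\le(\ln n)/100$. For $i\in I$, put $v^i=hGQe_i$. Then
$$Av^i=hAe_i,\qquad\|v^i\|_2^2\le h^2\alpha,\qquad\|v^i\|_\infty\le h\alpha\le(\ln n)/h .$$
Also $\langle v^i,v^{i'}\rangle=h^2Y_{ii'}$, where $Y=QG^2Q$ satisfies $|Y_{ii'}|\le\alpha$ and $\sum_{i,i'}Y_{ii'}^2\le d$. So $\operatorname{tv}(I)^2$ is at most the $\chi^2$ divergence of $X\pm v^i$ from $X$, with $i$ uniform in $I$.

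The likelihood ratio of $X_1+a$ with respect to $X_1$ is
$$\mathcal L_a=\mathbb E\big[e^{paZ_1-pa^2/2}\mid X_1\big]=1+a\Psi+\mathcal R_a,\qquad\Psi=\mathbb E[pZ_1\mid X_1].$$
Both $\Psi$ and $\mathcal R_a$ have mean zero. The quantity $\mathcal I=\mathbb E\Psi^2$ is the Fisher information of $X_1$. It is at most $\pi^2$, since convolution does not increase Fisher information. For $pa^2\le1$, Jensen's inequality gives $\mathbb E\mathcal R_a^2\le e^{pa^2}-1-pa^2\le p^2a^4$. Hence, for $|a|,|b|\le h\alpha$,
$$0\le\mathbb E[\mathcal L_a\mathcal L_b]=1+\mathcal Iab+O(ph\alpha|ab|).$$

Multiply over the coordinates, and average over two independent spikes. This gives
$$1+\chi^2\le e^{O(ph\alpha\cdot h^2\alpha)}\,|I|^{-2}\sum_{i,i'\in I}\cosh(\mathcal Ih^2Y_{ii'}).$$
The exponent is $O(p\ln^2n/h)\le e^{-\sqrt{\ln n}/3}$. Since $e^{\mathcal Ih^2\alpha}\le n^{0.1}$, the average of the hyperbolic cosines is
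$$1+O(n^{0.1}h^4d/n^2)=1+O(n^{0.1}(\ln n)/W).$$
Thus $\operatorname{tv}(I)^2\le e^{-\sqrt{\ln n}/4}$. As $\epsilon s\le\ln^2n$, the set $I$ is hidden. ∎
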